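# Exact classical limit and first-order quantum phase transition of pseudo-relativistic bosons at arbitrary momentum cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bosons on a ring with linear dispersion and a spin-dependent contact interaction were found by Nitsch, Geiger, Richter and Urbina to undergo a continuous quantum phase transition. That analysis keeps three momenta and uses an adiabatic approximation. We treat the model for every momentum cutoff $K$ without this approximation. For $K=1$ we obtain the exact ground-state energy in the thermodynamic limit, which confirms the known critical coupling and corrects the singularity there. For every $K\ge2$ we prove that the transition is instead of first order: a standing wave gives way abruptly to a soliton of width $\sim1/K$, and the excitation gap becomes exponentially small in the particle number. The critical coupling converges to a constant between $1$ and $1.22$ as $K\to\infty$, and the limits of large particle number and large cutoff commute.

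## 1. Introduction

Many-boson systems with a classical limit allow quantum criticality to be traced back to the geometry of a classical energy surface. The standard example is the attractive Lieb–Liniger gas on a ring [1], where a bright soliton emerges continuously from the uniform condensate [2]. Much of its theory rests on a truncation to three momenta [2,3]. Exact diagonalization supports this step, since additional momenta change the results only quantitatively [2].

Nitsch, Geiger, Richter and Urbina [4] carried this programme over to bosons with Dirac dispersion and a pseudo-spin. Keeping the momenta $k=0,\pm1$ and neglecting the coupling between adiabatic channels, they found a continuous transition at the scaled coupling $0.607$. They computed the jump of the second derivative of the energy and observed numerically that the gap closes as a power of the particle number. They also pointed out that the untruncated Hamiltonian is unbounded from below, so that predictions ought to be independent of the cutoff.

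We know of no later study of either the adiabatic approximation or the cutoff dependence of this model. Related recent work concerns other systems: spinless bosons with the positive dispersion $\sqrt{p^2+m^2}$ [5], and a three-site ring in which a first-order transition was observed [6]. General mean-field theorems [7,8] reduce ground-state energies to classical minimization problems, but they do not determine the minimizers.

Here we settle both questions, and find that the truncation to three momenta is exceptional. It is the only one with a continuous transition. For all larger cutoffs the continuous instability is preempted by a first-order transition, and only the latter stays at finite coupling when the cutoff is removed.

Section 2 defines the model. In Section 3 we reduce it to a scalar classical problem, with an error bound uniform in the cutoff, and Section 4 solves this problem for $K=1$. The main result, the first-order transition for all $K\ge2$, is proved in Section 5. The cutoff is removed in Section 6, and Section 7 treats the gap at finite particle number.

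## 2. The model and its sign structure

We consider $N$ bosons in the modes $(k,\sigma)$, with integer $|k|\le K$ and $\sigma=\pm$. The Hamiltonian is

$$
\hat H=\sum_{k,\sigma}\sigma k\,\hat n_{k\sigma}-\frac{\alpha}{2}\hat W,\qquad
\hat W=\sum_{k+l=m+n}\ \sum_{\sigma,\tau}\hat a^\dagger_{k\sigma}\hat a^\dagger_{l\tau}\hat a_{m,-\sigma}\hat a_{n\tau}.
\tag{1}
$$

The case $K=1$ is the model of [4]. We write $g=\alpha N\ge0$ for the coupling called $\bar\alpha$ there, and set $M=2K+1$. The total momentum $L=\sum k\,\hat n_{k\sigma}$ and the parity $(k,\sigma)\to(-k,-\sigma)$ are conserved. As in [4], the ground state is taken in the sector $L=0$, and we denote its energy by $E_{N,K}(g)$. The order parameter is the fraction of particles away from the band edges,

$$
\hat z=\frac1N\sum_{|k|<K}\sum_\sigma\hat n_{k\sigma}.
$$

For $K=1$ this is the zero-mode fraction used in [4].

All Fock matrix elements of $\hat W$ are nonnegative. Every sector therefore has a lowest eigenvector with nonnegative components. For $N\ge2$, the operator $\hat W$ can flip any single spin, and it can scatter momenta $k>0>l$ into $k-1,l+1$. These moves connect all Fock states with $L=0$. By the Perron–Frobenius theorem, the ground state in this sector is nondegenerate and of even parity for $g>0$.

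Below, $\oint$ stands for $\int_0^{2\pi}dx/2\pi$, and $\|\cdot\|_p$ refers to this measure. The symbols $C,c$ denote positive absolute constants, and $C_K,c_K$ denote constants that depend on $K$.

## 3. Reduction to a scalar classical energy

### 3.1. Symmetrization of the momenta

A one-body density matrix $\gamma$ has a density $\rho(x)$, a $\sigma_x$-density $s(x)$ and the classical energy

$$
\mathcal E_g[\gamma]=\operatorname{tr}(k\sigma_z\gamma)-\frac g2\oint\rho\,s .
$$

Let $u_k^2$ and $v_k^2$ be its occupations of the modes $(k,+)$ and $(-k,-)$, and put $\phi_k=(u_k^2+v_k^2)^{1/2}$. This is an analogue of the antipodal symmetrization used in Fourier restriction theory [9]. The kinetic energy equals $\sum k\phi_k^2$.

The inequality $|\gamma_{ij}|^2\le\gamma_{ii}\gamma_{jj}$ and the Cauchy–Schwarz inequality bound the Fourier coefficients of the two densities:

$$
|\rho_q|\le\sum_l(u_{l+q}u_l+v_{l+q}v_l)\le\sum_l\phi_{l+q}\phi_l ,
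$$

$$
|s_q|\le(u*v)_q+(u*v)_{-q}\le\tfrac12\big[(\phi*\phi)_q+(\phi*\phi)_{-q}\big].
$$

In the last step we used $u_kv_l+v_ku_l\le\phi_k\phi_l$. Multiplying and summing over $q$ gives

$$
\mathcal E_g[\gamma]\ge\mathcal E_g(\phi)\equiv T(\phi)-\frac g2P(\phi),\qquad
T=\sum_kk\phi_k^2,\qquad P=\sum_{i,j,l}\phi_i\phi_j\phi_l\,\phi_{i+j+l}.
\tag{2}
$$

Equality holds for the orbital $\psi_{k,+}=\psi_{-k,-}=\phi_k/\sqrt2$, whose mean momentum vanishes. The classical ground-state energy is therefore

$$
e_K(g)=\min\Big\{\mathcal E_g(\phi):\ \phi_k\ge0,\ \sum_{|k|\le K}\phi_k^2=1\Big\}.
\tag{3}
$$

With $\phi(x)=\sum\phi_ke^{ikx}$, this orbital has the density $\rho=|\phi|^2$, and

$$
P=\oint\phi^3\bar\phi=\oint\big[(\operatorname{Re}\phi)^4-(\operatorname{Im}\phi)^4\big],\qquad 0\le P\le\|\phi\|_4^4\le M .
$$

Hence $e_K$ is concave and nonincreasing, with Lipschitz constant $M/2$. Every minimizer $\phi$ at coupling $g$ satisfies

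$$
e_K(g')\le e_K(g)-\tfrac12(g'-g)P(\phi)\qquad\text{for all }g'\ge0 .
\tag{4}
$$

### 3.2. Control of the quantum corrections

At fixed $\alpha$, let $E(N,L)$ be the lowest energy in a sector and $E_{\min}(N)=\min_LE(N,L)$. For the lower bound we condition on measurement outcomes, an idea taken from [10,11] and applied to Bose gases in [8].

Choose $M'=4K+1$ equidistant points $x$ on the ring. For $\omega=(x,\pm)$ define

$$
F_\omega=\frac1{M'}|e_x\rangle\langle e_x|\otimes\frac{1\pm\sigma_x}{2},\qquad |e_x\rangle=\sum_ke^{-ikx}|k\rangle,\qquad \epsilon_\omega=\pm1 .
$$

These positive operators sum to the identity. Averaging over the $M'$ points is exact for trigonometric polynomials of degree at most $4K$, so that

$$
\hat W=M'\sum_{i\ne j}\sum_\omega\epsilon_\omega F^{(i)}_\omega F^{(j)}_\omega .
$$

Take any $N$-boson state and measure $r\le N-2$ particles with $\{F_\omega\}$. Given the outcomes, let $\gamma$ be the one-body density matrix of the remaining particles. Let $p_\omega$ and $p_{\omega\omega'}$ be the conditional probabilities of one and two further outcomes. With $\mathbb E$ the average over the $r$ outcomes and $g'=\alpha(N-1)$,

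$$
\frac{\langle\hat H\rangle}{N}=\mathbb E\,\mathcal E_{g'}[\gamma]-\frac{g'M'}2\,\mathbb E\sum_\omega\epsilon_\omega(p_{\omega\omega}-p_\omega^2).
$$

The numbers $V_r=\mathbb E\sum_\omega p_\omega^2$, for $0\le r\le N-1$, lie in $[0,1]$. They obey

$$
V_{r+1}-V_r=\mathbb E\sum_{\omega,\omega'}\frac{(p_{\omega\omega'}-p_\omega p_{\omega'})^2}{p_{\omega'}}\ge\Big(\mathbb E\sum_\omega|p_{\omega\omega}-p_\omega^2|\Big)^2,
$$

as one sees by keeping the terms $\omega=\omega'$ and applying Cauchy–Schwarz. At least one increment is at most $1/(N-1)$. Choosing that $r$ and using (2), we obtain

$$
E_{\min}(N)\ge Ne_K(\alpha(N-1))-C\alpha KN^{3/2}.
\tag{5}
$$

For the upper bound we must reach the sector $L=0$. Let $\Psi$ be a nonnegative lowest eigenvector of the sector $(N,L)$. Given $k$, choose $\sigma$ with $\sigma k\le0$. The commutator $[\hat W,\hat a^\dagger_{k\sigma}]$ has nonnegative matrix elements, so the trial state $\hat a^\dagger_{k\sigma}\Psi$ shows that $E(N+1,L+k)\le E(N,L)$. Consequently $E(N,0)\le E(N-r,L)$ whenever $|L|\le rK$.

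For $N\ge6$ take $r=\lceil\sqrt{2N}\rceil$ and $N'=N-r$. Put $N'$ particles into the minimizing orbital for $e'=e_K(\alpha(N'-1))$. This product state has energy $N'e'$, mean momentum zero and momentum variance at most $N'K^2$. By Chebyshev's inequality, the sectors $|L|\le rK$ carry a weight $p\ge\frac12$. Thus

$$
N'e'\ge pE(N,0)+(1-p)E_{\min}(N').
$$

Since $E_{\min}(N')\le N'e'$, this implies

$$
E(N,0)\le2N'e'-E_{\min}(N')\le N'e'+C\alpha KN^{3/2}.
$$

The Lipschitz bound on $e_K$ gives $|N'e'-Ne_K(g)|\le C(1+g)K\sqrt N$. The cases $N<6$ are covered by $\|\hat H\|\le C(1+g)KN$.

We also need a bound that is diagonal in the Fock basis. A symmetric matrix with nonnegative entries is bounded above by the diagonal matrix of its column sums. On a Fock state, each of the four operators in a term of $\hat W$ contributes at most $\sqrt{n_{k\sigma}+2}$, with $(k,\sigma)$ its own mode. Setting $\hat\phi_k=[(\hat n_{k,+}+\hat n_{-k,-})/N]^{1/2}$ and using (2), we get

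$$
\hat H\ge N\mathcal E_g(\hat\phi)-C_Kg\sqrt N .
\tag{6}
$$

In the ground state, the nonnegative quantity $\mathcal E_g(\hat\phi)-e_K(g)$ therefore has an expectation value of order $N^{-1/2}$. We have shown:

**Result 1.** *For all $N,K\ge1$ and $g\ge0$,*

$$
\Big|\frac{E_{N,K}(g)}{N}-e_K(g)\Big|\le\frac{C(1+g)K}{\sqrt N}.
\tag{7}
$$

*The same bound holds for the lowest energy over all momenta. At fixed $K$ and $g$, the ground-state distribution of $\hat\phi$ concentrates on the minimizers of (3) as $N\to\infty$.*

### 3.3. Separation of the edge modes

Let $h$ be the restriction of $\phi$ to $|k|<K$. We define

$$
z=\sum h_k^2,\qquad D=\sum(K+k)h_k^2\ge z,\qquad w=\sum h_kh_{-k},
$$

and parametrize the two edge amplitudes by an angle $\theta\in[0,\pi]$:

$$
A=\phi_{-K}=\sqrt{1-z}\,\cos\tfrac\theta2,\qquad B=\phi_K=\sqrt{1-z}\,\sin\tfrac\theta2 .
$$

The kinetic energy measured from the bottom of the band is

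$$
\delta\equiv T+K=K(1-z)(1-\cos\theta)+D=2KB^2+D .
\tag{8}
$$

We sort the terms of $P$ by their number of factors $h$. Those with none give $3AB(1-z)$, there are no terms with one, and those with two give $6ABz+3(1-z)w$. Altogether,

$$
P=\tfrac32(1-z^2)\sin\theta+I,\qquad I=3(1-z)w+AX+BY+P(h),
\tag{9}
$$

with the nonnegative cubic forms

$$
X=(h*h*h)_{-K}+3\sum_mh_m(h*h)_{m+K},\qquad Y=(h*h*h)_{K}+3\sum_mh_m(h*h)_{m-K}.
$$

Put $R(z)=\sqrt{K^2+\frac9{16}g^2(1+z)^2}$ and $R=R(0)$. Minimizing the terms outside $I$ over $\theta$ gives

$$
\mathcal E_g(\phi)\ge-(1-z)R(z)+\sum kh_k^2-\frac g2I .
\tag{10}
$$

Among the states with $z=0$ the unique minimizer is a *standing wave*, with

$$
e^0_K(g)=-R,\qquad \tan\theta_0=\frac{3g}{4K},\qquad P_0=\tfrac32\sin\theta_0=-2\,\frac{de_K^0}{dg}.
\tag{11}
$$

## 4. Exact solution for three momenta

For $K=1$ we have $w=z$, $X=Y=0$ and $P(h)=z^2$. Then $I$ does not depend on $\theta$, and (10) is an equality at $\tan\theta=\frac34g(1+z)$. Hence

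$$
e_1(g)=\min_{0\le z\le1}F(g,z),\qquad F=-(1-z)\sqrt{1+\tfrac9{16}g^2(1+z)^2}-\frac g2z(3-2z).
\tag{12}
$$

With $y=9g^2/16$, the derivatives are

$$
F_z=\frac{1+2yz(1+z)}{R(z)}-\frac g2(3-4z),\qquad F_{zz}=\frac{2y(1+z)}{R(z)}-\frac{y(1-z)}{R(z)^3}+2g .
$$

For $g>0$ we have $F_{zz}>0$ and $F_z(g,1)>0$. The minimizer is therefore unique. It equals $z=0$ exactly when $1/R\ge3g/2$, that is, when $y\le(\sqrt2-1)/2$. Beyond this point it is an interior root of $F_z$, and it is analytic in $g$.

At the threshold $g=g_1$, $z=0$, we find

$$
F_{gz}=-3(2-\sqrt2),\qquad F_{zz}=\tfrac12g_1(9\sqrt2-8).
$$

The second derivative of $e_1$ drops there by $F_{gz}^2/F_{zz}$.

**Result 2.** *For $K=1$ the limiting energy per particle is (12). It is analytic except at*

$$
g_1=\tfrac23\sqrt{2(\sqrt2-1)}\approx0.607 .
$$

*At this coupling $z$ and $e_1'$ are continuous, while $e_1''$ drops by*

$$
\frac{18\,(11\sqrt2-12)}{49\,g_1}\approx2.153 .
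$$

The value of $g_1$ was obtained in [4], and it is now seen to be exact. The adiabatic energy of [4], minimized over its phase variable, equals our $\mathcal E_g$ at the angle $\tan\theta=g(3+z)/4$. This angle is optimal at $z=0$ but not for $0<z<1$. The adiabatic energy is thus strictly too high for every $g>g_1$, and the jump $2.05$ derived from it is too small.

## 5. Analysis of the transition for larger cutoffs

Throughout this section $K\ge2$, and we set $g^*=5K/(4K+2)<5/4$. For $g\le g^*$,

$$
R-K\le\frac{9g^2}{32K}\le\frac{225K}{128M^2}\le\frac9{64}<\frac17 .
\tag{13}
$$

### 5.1. Local stability of the standing wave

We expand (10) for small $z$. The form $\sum kh_k^2-\frac32gw$ splits into blocks $(h_k,h_{-k})$ with lowest eigenvalues $-\sqrt{k^2+9g^2/4}$. For $g\le g^*$ this gives

$$
\mathcal E_g(\phi)-e_K^0\ge\lambda z-C_Kz^{3/2},\qquad \lambda=\frac{K^2}{R}-\sqrt{(K-1)^2+\tfrac94g^2}.
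\tag{14}
$$

The coefficient $\lambda$ decreases with $g$, and it is positive exactly when

$$
K^4>(K^2+y)\big((K-1)^2+4y\big),\qquad y=\tfrac9{16}g^2 .
$$

Its zero $g_K^{\rm sp}$ is the point where a continuous transition would take place. For $K=1$ it is $g_1$, while for large $K$ it behaves as $\frac43\sqrt{2K/5}$.

We claim that $\lambda>0$ at $g^*$. For $K=2$ we have $y=9/16$, and the condition reads $16>\frac{73}{16}\cdot\frac{13}4$, which is true. For $K\ge3$ we use $y<1$ and

$$
K^4-(K^2+1)\big((K-1)^2+4\big)=2K^2(K-3)+2K-5>0 .
$$

Thus $g^*<g_K^{\rm sp}$. By (14), there is a $z_K>0$ such that

$$
g\le g^*,\quad z>0,\quad\mathcal E_g(\phi)\le e_K^0(g)\qquad\Longrightarrow\qquad z\ge z_K .
\tag{15}
$$

### 5.2. A localized competitor

Consider the normalized positive vector

$$
\phi_k=\frac{3-k/\kappa}{\sqrt{10M}},\qquad\kappa=\sqrt{K(K+1)/3}.
$$

Its kinetic energy is $T=-\frac{\sqrt3}5\sqrt{K(K+1)}\le-0.346\,(K+0.44)$. Its real part is a Dirichlet kernel, so

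$$
\oint(\operatorname{Re}\phi)^4=0.81\,\frac{2M^2+1}{3M}\ge0.54M .
$$

The imaginary part has squared norm $0.1$, which gives $\oint(\operatorname{Im}\phi)^4\le0.01M$. Hence $P\ge0.53M$, and

$$
\mathcal E_{g^*}(\phi)\le-0.346\,(K+0.44)-0.6625K<-K-0.15 .
$$

By (13), the standing wave has $e_K^0(g^*)\ge-K-9/64$. Moreover $P\ge2.65$, whereas $P_0\le\frac32$. The difference $\Delta(g)=e_K(g)-e^0_K(g)\le0$ therefore satisfies

$$
\Delta(g)\le-0.009-\tfrac12(g-g^*)\qquad\text{for }g\ge g^* .
\tag{16}
$$

The standing wave is thus overtaken while it is still locally stable.

### 5.3. Discontinuity of the slope

It remains to exclude a tangential crossing and a later return of the standing wave. Both follow from one property: *if $0<g\le g^*$, every minimizer with $z>0$ has $P>P_0$.*

To prove it, suppose that $P\le P_0$. Since $\mathcal E_g(\phi)\le e_K^0$, the kinetic energy is then at most that of the standing wave. By (8) and (13),

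$$
K(1-z)(1-\cos\theta)+z\le\delta_0\equiv K(1-\cos\theta_0)\le R-K<\tfrac17 .
$$

This gives $z<\frac17$. Because $\delta_0-z<(1-z)\delta_0$, it also gives $\theta<\theta_0$. In particular $\cos\theta>\frac{14}{15}$ and $A>B$.

Increasing $\theta$ at fixed $h$ cannot lower the energy of a minimizer. Therefore

$$
0\le\partial_\theta\mathcal E_g=K(1-z)\sin\theta-\frac{3g}4(1-z^2)\cos\theta+\frac g4(BX-AY).
$$

We drop $AY\ge0$ and use

$$
\tfrac{3g}4\cos\theta-K\sin\theta=R\sin(\theta_0-\theta)\ge\tfrac{3g}4\sin(\theta_0-\theta).
$$

The outcome is

$$
AX\ge BX\ge3(1-z)\big[\sin(\theta_0-\theta)+z\cos\theta\big].
$$

All terms in (9) are nonnegative, and $3(1-z)>\frac32$. Hence

$$
P\ge\tfrac32\big[\sin\theta+\sin(\theta_0-\theta)+z(\cos\theta-z)\big]>\tfrac32\sin\theta_0=P_0 .
$$

This contradiction proves the property.

By (4) and (11), the right derivative of $\Delta$ is consequently negative at every $g\in(0,g^*]$ where a minimizer with $z>0$ exists. This includes all such $g$ with $\Delta(g)<0$. Once negative, $\Delta$ cannot return to zero before $g^*$, and by (16) it cannot do so afterwards. So there is a single coupling $g_K<g^*$ with

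$$
\Delta=0\ \text{ on }[0,g_K],\qquad\Delta<0\ \text{ on }(g_K,\infty).
$$

Below $g_K$ the standing wave is the only minimizer, since any other one would make $\Delta$ negative immediately afterwards.

Now let $g\downarrow g_K$. By (15) and compactness, a sequence of minimizers converges to a minimizer at $g_K$ with $z\ge z_K$. No such minimizer exists at $g=0$, so $g_K>0$. The property proved above and (4) show that the slope of $e_K$ jumps at $g_K$.

### 5.4. Size of the discontinuities

We now make these jumps uniform in $K$. Concavity of the square root gives $R(z)-K\le(1+z)^2(R-K)$. Inserting this in (10) yields, for all $g$,

$$
\mathcal E_g(\phi)-e_K^0\ge D-z(R-K)-\frac g2I .
\tag{17}
$$

To bound $I$, first note that $(K+k)(K-k)\ge2K-1$ for $|k|<K$. This gives $w\le D/\sqrt{2K-1}$. Next, apply the Sobolev embedding $H^{1/2-1/p}\subset L^p$ on the circle to $e^{iKx}h(x)$. Together with Hölder's inequality it gives

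$$
\|h\|_p^2\le C\sum(K+k)^{1-2/p}h_k^2\le CD^{1-2/p}\qquad(p=4,6).
$$

Let $h^>$ be the part of $h$ with $k\ge-K/3$, so that $\|h^>\|_2^2\le3D/2K$. If three momenta add up to at least $-K$, one of them is at least $-K/3$. The same is true of two momenta with a positive sum. Hölder's inequality therefore gives

$$
X\le9\|h^>\|_2\|h\|_4^2,\qquad Y\le3\big(\|h^>\|_2+\|h\|_2\big)\|h\|_4^2,\qquad P(h)\le3\|h^>\|_2\|h\|_6^3 .
$$

Using $\|h\|_2^2\le D\le\delta$ and $B^2\le\delta/2K$, we arrive at

$$
I\le\frac{C\,D\,(1+\sqrt\delta)}{\sqrt K}.
$$

Consider a minimizer with $z>0$ at some $g\le g^*$. Equations (13) and (17) imply $\frac67D\le\frac58I$. For all sufficiently large $K$ this forces $\delta\ge cK$. Since $\mathcal E_g(\phi)\le-K$ means $\frac g2P\ge\delta$, it also forces $P\ge cK$.

Because $P_0\le\frac32$, the jump of the slope is at least a constant times $K$ for large $K$. It is positive for each of the finitely many remaining cutoffs, so one constant serves for all $K\ge2$. By (4) and concavity, $P\ge cK$ then holds for every minimizer at every $g>g_K$.

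Next we turn to the order parameter. For large $K$, the inequality

$$
(cK)^{1/4}\le\|\phi\|_4\le\sqrt2+(2K)^{1/4}\sqrt z
$$

bounds $z$ from below by an absolute constant. For each remaining $K$, a positive lower bound follows from (15) if $g\le g^*$. If $g\ge g^*$ it follows from (16), since the right side of (17) is at least $-C_K(1+g)z$.

Finally, consider the shape of a minimizer for $g>g_K$. Positivity of the $\phi_k$ gives $\rho(0)=\max\rho\ge P\ge cK$. It also gives $\rho(x)\ge\rho(0)\cos^2Kx$ for $|x|\le\pi/2K$. This interval therefore contains at least the fraction $\rho(0)/4K$ of the norm. For the standing wave, which has $\rho\le2$, that fraction is at most $1/K$.

**Result 3.** *There is an absolute constant $c_0>0$ such that the following holds for every $K\ge2$, with a critical coupling*

$$
0<g_K<\frac{5K}{4K+2}<g_K^{\rm sp}.
$$

1. *For $g\le g_K$ one has $e_K(g)=-\sqrt{K^2+9g^2/16}$, and for $g>g_K$ the energy is strictly lower.*
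2. *The derivative $e_K'$ drops by at least $c_0K$ at $g_K$.*
3. *For $g<g_K$ the standing wave is the only minimizer of (3). For $g\ge g_K$ every minimizer other than the standing wave has $z\ge c_0$.*
4. *For $g>g_K$ every minimizer is a soliton, in the sense that at least a fraction $c_0$ of its norm lies in $|x|\le\pi/2K$.*

By Result 1, the quantum order parameter obeys $\langle\hat z\rangle\to0$ for $g<g_K$ and $\liminf_N\langle\hat z\rangle\ge c_0$ for $g>g_K$.

## 6. Removal of the cutoff

For a normalized $\varphi\ge0$ in $L^2([-1,1])$, extended by zero, define

$$
T(\varphi)=\int p\,\varphi(p)^2dp,\qquad P(\varphi)=\iiint\varphi(p_1)\varphi(p_2)\varphi(p_3)\varphi(p_1+p_2+p_3)\,d^3p .
$$

Let $e_\infty(g)=\inf_\varphi\,[T-\frac g2P]$. Both functionals are continuous in $L^2$. For continuous $\varphi$, the trial vectors $\phi_k\propto\varphi(k/K)$ turn (2) into Riemann sums. Hence $\limsup e_K(g)/K\le e_\infty(g)$.

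For the converse, let $f$ be a function on the line with Fourier support in $[-\Lambda,\Lambda]$ and $\mu=\int|f|^2dx/2\pi\le1$. Replacing $\hat f$ by $|\hat f|$ and rescaling gives

$$
\int_{\mathbb R}\frac{dx}{2\pi}\Big[\bar f(-i\partial_x)f-\frac g2\operatorname{Re}f^3\bar f\Big]\ge\mu\Lambda\,e_\infty(\mu g)\ge\mu\Lambda\,e_\infty(g).
\tag{18}
$$

We transfer a ring state to the line by the standard device of averaging over a sliding window. Fix a Schwartz function $\eta\ge0$ with integral one and Fourier support in $[-1,1]$. Let $\chi$ be the convolution of the indicator function of $[-\pi,\pi]$ with $b\,\eta(bx)$. Then $\chi\ge0$ and $\sum_m\chi(x+2\pi m)=1$. The numbers $\nu_j=\int\chi^jdx/2\pi$, for $j=2,4$, tend to $1$ as $b\to\infty$.

For any normalized ring state $\phi$, the function $f(x)=\chi(x-a)\phi(x)$ has $\mu\le1$ and $\Lambda=K+b$. We average (18) over $a\in[0,2\pi]$. Since $\int\chi\chi'=0$, the result is

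$$
\nu_2T(\phi)-\frac g2\nu_4P(\phi)\ge\nu_2(K+b)\,e_\infty(g).
$$

Thus $e_K(g\nu_4/\nu_2)\ge(K+b)e_\infty(g)$. With $b=\sqrt K$ and the Lipschitz bound on $e_K$, we conclude that $e_K(g)/K\to e_\infty(g)$.

Concentrating $\varphi$ near $p=-1$ shows that $e_\infty\le-1$. Equality holds exactly for $g\le g_\infty$, where

$$
g_\infty=\inf_\varphi\frac{2\,(1+T(\varphi))}{P(\varphi)} .
\tag{19}
$$

A lower bound follows from the $L^4$ estimate familiar from the cubic Szegő equation [12]. The values $p\in[-1,1]$ with $q-p\in[-1,1]$ fill an interval of length $2-|q|\le2+q$. By Cauchy–Schwarz,

$$
P\le\int(\varphi*\varphi)^2\,dq\le\iint(2+p+p')\,\varphi(p)^2\varphi(p')^2\,dp\,dp'=2(1+T).
$$

Hence $g_\infty\ge1$.

For an upper bound take $\varphi=(3-\sqrt3\,p)/\sqrt{20}$, which has $T=-\sqrt3/5$. The autocorrelations of its even and odd parts are $0.9\,(1-\frac12|q|)$ and $0.1\,(1-\frac32|q|+\frac14|q|^3)$ for $|q|\le2$. The value of $P$ is the difference of their squared norms,

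$$
P=0.81\cdot\tfrac43-0.01\cdot\tfrac{24}{35}>1.073 .
$$

This gives $g_\infty<1.22$.

It remains to compare $g_K$ with $g_\infty$. If $g>g_\infty$, then $e_K(g)<e_K^0(g)$ for large $K$, because $e_K^0/K\to-1$. So $\limsup g_K\le g_\infty$. In the other direction, Result 3 and concavity give

$$
e_K(g)/K\le-1-c_0(g-g_K)\qquad\text{for }g\ge g_K .
$$

At $g=g_\infty$ the left side tends to $-1$, which forces $\liminf g_K\ge g_\infty$. Combining these facts with the uniform bound (7), we obtain:

**Result 4.** *The critical couplings converge, $g_K\to g_\infty$, where $g_\infty$ is given by (19) and $1\le g_\infty<1.22$. If $N$ and $K$ tend to infinity in any manner, then*

$$
\frac{E_{N,K}(g)}{NK}\to e_\infty(g).
$$

*The transition remains of first order in the limit: $e_\infty=-1$ for $g\le g_\infty$, and $e_\infty\le-1-c_0(g-g_\infty)$ for $g>g_\infty$.*

## 7. Closing of the gap at finite particle number

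First-order transitions of mean-field spin models are known to produce exponentially small gaps [13]. We show that this also happens here, within the symmetry sector of the ground state, by a decay estimate of Agmon type.

Fix $K\ge2$ and let $g\in[g_K/2,2g_K]$. By Result 3, no minimizer has $z\in[c_0/4,3c_0/4]$. Compactness and the bounds (6) and (7) then give a $\beta>0$ such that, for large $N$,

$$
\hat H-E_{N,K}\ge\beta N
$$

as a quadratic form on the span of the Fock states with $z$ in this interval.

Let $\Psi$ be the ground state. Let $\Pi_j$ project on $|N\hat z-Nc_0/2|\le2j$, and put $\mu_j=\|\Pi_j\Psi\|^2$. The Hamiltonian changes $N\hat z$ by at most two, and $\|\hat H\|\le C_KN$. For $j\le Nc_0/8$, the identity $\langle\Pi_j\Psi|\hat H-E_{N,K}|\Psi\rangle=0$ therefore gives

$$
\beta N\mu_j\le\big|\langle\Pi_j\Psi|\hat H|(\Pi_{j+1}-\Pi_j)\Psi\rangle\big|\le C_KN\sqrt{\mu_j(\mu_{j+1}-\mu_j)} .
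$$

So $\mu_j\le\mu_{j+1}\,C_K^2/(C_K^2+\beta^2)$. Iterating this bound yields $\mu_1\le e^{-c_KN}$ for large $N$.

Now let $\Pi$ project on $\hat z\le c_0/2$. By Results 1 and 3, $\langle\Pi\rangle$ tends to $1$ for $g<g_K$ and to $0$ for $g>g_K$. It is continuous in $g$, since $\Psi$ is nondegenerate. Hence $\langle\Pi\rangle=\frac12$ at some couplings $g^{(N)}\to g_K$.

At these couplings, $\Psi'=(2\Pi-1)\Psi$ is normalized and orthogonal to $\Psi$. It has $L=0$ and even parity. Because $[\hat H,\Pi]=[\hat H,\Pi]\,\Pi_1$, we have

$$
\|(\hat H-E_{N,K})\Psi'\|=2\|[\hat H,\Pi]\Psi\|\le4C_KN\sqrt{\mu_1}.
$$

The variational principle now bounds the gap.

**Result 5.** *For every $K\ge2$ there are couplings $g^{(N)}\to g_K$ at which the gap in the even-parity sector with $L=0$ is at most $e^{-c_KN}$, for all large $N$.*

The power-law closing of the gap observed in [4] for $K=1$ therefore extends to no larger cutoff.

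## 8. Summary and conclusion

We have determined the order of the quantum phase transition of the pseudo-relativistic Bose gas for every momentum cutoff. The key step is a symmetrization that reduces the classical problem to a single nonnegative amplitude, with quantum corrections controlled uniformly in $K$. For three momenta the reduced problem is solvable. It confirms the critical coupling of [4] and replaces the adiabatic energy by the exact one.

With five or more momenta the behaviour is different. The continuous instability of the standing wave moves to couplings of order $\sqrt K$ and is never reached in the ground state. A first-order transition into a soliton comes first, and its location converges as the cutoff is removed. In the nonrelativistic gas, by contrast, the three-momentum truncation already captures the nature of the transition [2].

Some questions remain open. We have bracketed $g_\infty$ but not computed it, and its value may depend on the use of a sharp cutoff. We have also not excluded further transitions inside the soliton phase for $K\ge2$.

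## References

1. E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963).
2. R. Kanamoto, H. Saito and M. Ueda, Phys. Rev. A **67**, 013608 (2003); arXiv:cond-mat/0210229.
3. Q. Hummel, B. Geiger, J. D. Urbina and K. Richter, Phys. Rev. Lett. **123**, 160401 (2019).
4. M. Nitsch, B. Geiger, K. Richter and J. D. Urbina, *Classical, semiclassical and quantum signatures of quantum phase transitions in a (pseudo) relativistic many-body system*, arXiv:2007.04650 (2020).
5. F. Erman and O. T. Turgut, *Renormalization of one-dimensional semirelativistic bosons with contact interactions*, arXiv:2609.09068 (2026).
6. A. Siddiki, *Fragmented and symmetry-restored condensates in a three-site Bose ring: exchange versus umklapp*, arXiv:2610.05469 (2026).
7. M. Lewin, P. T. Nam and N. Rougerie, Adv. Math. **254**, 570 (2014).
8. N. Rougerie, *Non linear Schrödinger limit of bosonic ground states, again*, arXiv:1901.09561 (2019).
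9. M. Christ and S. Shao, Anal. PDE **5**, 261 (2012).
10. B. Barak, P. Raghavendra and D. Steurer, *Rounding semidefinite programming hierarchies via global correlation*, Proc. FOCS (2011).
11. F. G. S. L. Brandão and A. W. Harrow, Commun. Math. Phys. **353**, 469 (2017).
12. P. Gérard and S. Grellier, Ann. Sci. Éc. Norm. Supér. **43**, 761 (2010).
13. V. Bapst and G. Semerjian, *On quantum mean-field models and their quantum annealing*, arXiv:1203.6003 (2012).
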